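\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Log canonical models of a minimal surface]{A short proof of the finiteness of log canonical models of a minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

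\begin{abstract}
X.~Li and Z.~Li proved that the klt pairs on a fixed smooth projective minimal surface have finitely many log canonical models up to isomorphism. We give a shorter proof, which uses neither the cone conjecture nor Miyaoka's inequality. On properly elliptic surfaces, we translate the whole exceptional divisor at once. On K3 and Enriques surfaces, we enlarge it to a maximal one, to which the Torelli theorem applies directly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

All varieties are defined over $\Cc$.

Let $X$ be a smooth projective surface, and let $\Delta\geq0$ be an $\Rr$-divisor such that $(X,\Delta)$ is klt. By the log canonical model of $(X,\Delta)$ we mean the ample model $X\dashrightarrow Y$ of $K_X+\Delta$, when it exists; see \cite[Definition~3.6.5]{BCHM10}. Its target may have dimension $0$, $1$ or $2$, and equals $\operatorname{Proj}R(X,K_X+\Delta)$ if $\Delta$ has rational coefficients. Following \cite{LL26}, let $\CC(X)$ be the set of isomorphism classes of the targets $Y$ obtained as $\Delta$ varies, and let $\CC^d(X)$ consist of those of dimension $d$. The purpose of this paper is to give a simpler proof of the main theorem of X.~Li and Z.~Li.

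\begin{theorem}[{\cite[Theorem~1.1]{LL26}}]\label{thm:main}
The set $\CC(X)$ is finite for every smooth projective minimal surface $X$.
\end{theorem}

Call a reduced divisor on $X$, possibly zero, a \emph{configuration} if its components are smooth rational curves with negative definite intersection matrix. As in \cite{LL26}, the birational models are controlled by the configurations that they contract, and the essential point is the following statement.

\begin{theorem}\label{thm:configurations}
If $X$ is a smooth projective surface with $K_X$ nef, then $\Aut(X)$ has finitely many orbits on the set of configurations.
\end{theorem}

The longest case in \cite{LL26} is Kodaira dimension $\kappa(X)=1$. There, the irregular surfaces are treated separately. On the others, a degree bound and Jacobian translations give finitely many orbits of single curves, by a method used for $(-1)$-curves in \cite[\S4]{Tot10}. A further lattice argument then controls the relative positions of several curves. We keep the degree bound and the translations, but apply them to the numerical class of the entire configuration. This is enough because distinct configurations satisfy $(\Gamma-\Gamma')^2<0$. Relative positions need not be considered, and the irregularity plays no role.

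For $\kappa(X)=0$, the proof in \cite{LL26} combines the cone conjecture for surfaces \cite{Ste85,Nam85,Kaw97,Tot10}, its version for the effective cone \cite{GLSW24}, and the geography of models \cite{SC11}. We observe instead that it suffices to count \emph{maximal} configurations. An isometry which preserves the positive cone and matches two of these takes some ample class to an ample class, so the Torelli theorem applies and no fundamental domain is needed. The closest earlier argument known to us is that of Amerik and Verbitsky, who combine finiteness of lattice orbits with a Torelli theorem to count codimension-one faces of the K\"ahler cone; see \cite{AV15} and \cite[\S1.2]{AV17}.

The proof in \cite{LL26} also quotes Miyaoka's orbibundle inequality \cite{Miy08} and the finiteness theorems of \cite{LM95} and \cite{LOZ96}. We prove the little that is needed from them. Apart from the standard theory of surfaces and their log minimal model program, our inputs are the Torelli theorem for K3 surfaces, Bogomolov's instability and vanishing theorems, and the classical finiteness of class numbers. We do not revisit the results of \cite{LL26} on singular surfaces, non-minimal surfaces or threefolds.

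The paper is organized as follows. Section~\ref{sec:preliminaries} relates log canonical models to configurations. Section~\ref{sec:configurations} proves Theorem~\ref{thm:configurations}, one Kodaira dimension at a time. Section~\ref{sec:models} treats the one-dimensional models and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

From now on, $X$ is a smooth projective surface, and curves are integral. We refer to \cite{BHPV04} for the classification of surfaces. Let $N$ be the lattice of divisors on $X$ modulo numerical equivalence, and let $\rho$ be its rank. A configuration has fewer than $\rho$ components. Let $\PP$ be the component of $\{x\in N_\Rr\mid x^2>0\}$ which contains the ample classes. Every class in $\PP$ is big. By the Hodge index theorem, two nonzero classes in the closure $\overline\PP$ have positive intersection, unless they are proportional and of square zero.

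A contraction is a morphism $f\colon X\to Y$ onto a normal projective variety with $f_*\Oo_X=\Oo_Y$. The set of curves mapped to points determines $Y$ up to isomorphism \cite[Proposition~1.14]{Deb01}. If $f$ is birational, these curves have negative definite intersection matrix.

\begin{lemma}\label{lem:models}
The log canonical model $f\colon X\dashrightarrow Y$ of a klt pair $(X,\Delta)$ is a contraction. If $K_X$ is nef, then the following hold.
\begin{enumerate}
\item If $\dim Y=1$, then $K_X\cdot F=0$ for a general fiber $F$.
\item If $\dim Y=2$, then the sum of the contracted curves is a configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_X+\Delta$ has an ample model, it is pseudo-effective. By \cite[Theorem~1.1]{Fuj12}, its minimal model program is a birational morphism after which the log canonical divisor is semiample. The map $f$ is this morphism followed by the semiample fibration. Thus $f$ is a contraction, and
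\[
K_X+\Delta\sim_\Rr f^*A+E,
\]
where $A$ is ample and $E\geq0$ is supported on contracted curves. In case (1), this gives $0\leq K_X\cdot F=-\Delta\cdot F\leq0$.

In case (2), write $\Delta-E=B-B'$, where $B,B'\geq0$ have no common component. As $B'\leq E$ is exceptional, we have $(B')^2=(K_X+B)\cdot B'\geq0$, and hence $B'=0$. A contracted curve $C$ has $C^2<0$, and its coefficient in $B\leq\Delta$ is less than $1$. Therefore
\[
(K_X+C)\cdot C<(K_X+B)\cdot C=0,
\]
and $C\simeq\Pp^1$ by adjunction.
\end{proof}

\begin{lemma}\label{lem:difference}
Distinct configurations $\Gamma,\Gamma'$ satisfy $(\Gamma-\Gamma')^2<0$. In particular, a configuration is determined by its numerical class.
\end{lemma}

\begin{proof}
Cancel the common components to write $\Gamma-\Gamma'=D-D'$. Then $D\cdot D'\geq0$, and $D,D'$ are configurations, not both zero. Hence $(D-D')^2\leq D^2+(D')^2<0$.
\end{proof}

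\begin{lemma}\label{lem:rank-two}
If $\rho\leq2$, then $\CC(X)$ is finite.
\end{lemma}

\begin{proof}
A contraction $f$ contracts exactly the curves orthogonal to $f^*A$, where $A$ is ample on the target. The class of $f^*A$ is zero, is ample, or spans one of the at most two boundary rays of the nef cone. So there are at most four targets.
\end{proof}

\section{Surfaces with finitely many orbits of configurations}\label{sec:configurations}

In this section $K_X$ is nef, so $\kappa(X)\in\{0,1,2\}$. Theorem~\ref{thm:configurations} follows from Propositions~\ref{prop:CY}, \ref{prop:general-type} and~\ref{prop:elliptic}.

\subsection{Calabi-Yau surfaces}\label{subsec:CY}

We first recall two standard facts, together with their short proofs; compare \cite[Satz~30.2]{Kne02} and the proof of \cite[Theorem~2.1]{Kaw97}.

\begin{lemma}\label{lem:lattice}
Let $R$ be a nondegenerate integral lattice. The orthogonal group $O(N)$ has finitely many orbits on the isometric embeddings $R\hookrightarrow N$.
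\end{lemma}

\begin{proof}
Put $\delta\coloneqq|\det R|$, and let $P$ be the orthogonal complement of an embedding. Orthogonal projection sends $N$ into the dual lattice $R^*\subset\delta^{-1}R$, so
\[
R\oplus P\subset N\subset\delta^{-1}(R\oplus P).
\]
In particular, $0<|\det P|\leq\delta^{2\rho}|\det N|$. Integral lattices of given rank and nonzero determinant form finitely many isometry classes \cite[Chapter~9, Theorem~1.1]{Cas78}. Thus there are finitely many choices for $P$, and then finitely many for the intermediate lattice. Two embeddings giving the same choices differ by an element of $O(N)$.
\end{proof}

\begin{lemma}\label{lem:torelli}
Let $X$ be a K3 or Enriques surface. There is a subgroup $G\subset O(N)$ of finite index, preserving $\PP$, such that every $g\in G$ which takes some ample class to an ample class is induced by an automorphism of $X$.
\end{lemma}

\begin{proof}
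Let $p\colon S\to X$ be the universal cover, a K3 surface, and put $\Lambda\coloneqq H^2(S,\Zz)$. The Torelli theorem says that a Hodge isometry of $\Lambda$ taking some ample class to an ample class is induced by a unique automorphism of $S$; see \cite[Chapter~VIII, Theorem~11.1]{BHPV04}.

Put $T\coloneqq(p^*N)^\perp\subset\Lambda$, and choose $n>0$ with $n\Lambda\subset p^*N\oplus T$. Let $G$ consist of the isometries which preserve $\PP$ and act trivially on $N/nN$. For $g\in G$, the isometry $g\oplus\Id_T$ of $\Lambda_\Qq$ preserves $\Lambda$, fixes $H^{2,0}(S)\subset T_\Cc$, and commutes with the deck transformations. If $g$ takes an ample class to an ample class, then $g\oplus\Id_T$ is therefore induced by an automorphism of $S$. By uniqueness, this automorphism commutes with the deck transformations, so it descends to $X$.
\end{proof}

A configuration is \emph{maximal} if it is not contained in a larger one. The next lemma is the reason for considering these.

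\begin{lemma}\label{lem:maximal}
Suppose that $K_X\equiv0$, and let $\Gamma=\sum C_i$ be a maximal configuration. Let $h\in N\cap\PP$ and $z\in N$ satisfy $h\cdot C_i=0$ and $z\cdot C_i>0$ for all $i$. Then $mh+z$ is ample for $m\gg0$.
\end{lemma}

\begin{proof}
Let $C\not\subset\Gamma$ be a curve. Curves of negative square are smooth and rational by adjunction, so maximality implies that the intersection matrix of $\Gamma+C$ is not negative definite. Hence some nonzero $\Rr$-divisor $D$ supported on $\Gamma+C$ has $D^2\geq0$. Replacing its coefficients by their absolute values does not decrease $D^2$, so we may take $D$ effective. Then $[D]\in\overline\PP\setminus\{0\}$ and $h\cdot D>0$. This means that $h\cdot C>0$.

For some $m_0$, the class $m_0h+z$ lies in $\PP$. Being big, it is negative on only finitely many curves, none of which is a $C_i$. Thus, for $m\gg m_0$, the class $mh+z\in\PP$ is positive on every curve, and the Nakai-Moishezon criterion applies.
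\end{proof}

\begin{proposition}\label{prop:CY}
If $\kappa(X)=0$, then $\Aut(X)$ has finitely many orbits on configurations.
\end{proposition}

\begin{proof}
Abelian and bielliptic surfaces contain no rational curves, so we may assume that $X$ is a K3 or Enriques surface. Every configuration is a subsum of a maximal one, so it suffices to treat maximal configurations $\Gamma=\sum C_i$.

We have $C_i^2=-2$, and negative definiteness gives $C_i\cdot C_j\in\{0,1\}$ for $i\neq j$. Hence finitely many intersection matrices occur. By Lemma~\ref{lem:lattice}, the tuples $([C_i])_i$ lie in finitely many orbits of the finite-index subgroup $G$ of Lemma~\ref{lem:torelli}.

Suppose that $\Gamma'=\sum C_i'$ is also maximal and that $g\in G$ satisfies $g[C_i]=[C_i']$ for all $i$. Choose an ample class $z\in N$ and a class $h\in N\cap\PP$ orthogonal to all $C_i$. The latter exists because the $C_i$ span a negative definite sublattice. By Lemma~\ref{lem:maximal}, both $mh+z$ and $mg(h)+g(z)$ are ample for $m\gg0$. So $g$ is induced by an automorphism, which takes $\Gamma$ to $\Gamma'$ by Lemma~\ref{lem:difference}.
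\end{proof}

\subsection{Surfaces of general type}

In positive Kodaira dimension, we need to bound the canonical degree of smooth rational curves. Any bound will do, and one follows from two theorems of Bogomolov.

\begin{theorem}[{\cite{Bog79}; see also \cite[Theorems~3.4.3 and~3.3.7]{BBC12}}]\label{thm:bogomolov}
On a smooth projective surface $X$, the following hold.
\begin{enumerate}
\item A rank two vector bundle $\mathcal E$ with $c_1(\mathcal E)^2>4c_2(\mathcal E)$ has an invertible subsheaf $\Oo_X(L)$ with $2L-c_1(\mathcal E)\in\PP$.
\item If $C\subset X$ is a smooth curve, then $\Omega_X^1(\log C)$ has no big invertible subsheaf.
\end{enumerate}
\end{theorem}

The deduction below is known; compare \cite[Proposition~3.4.4]{BBC12}.

\begin{lemma}\label{lem:degree}
If $K_X$ is nef, then every smooth rational curve $C\subset X$ satisfies
\[
0\leq K_X\cdot C\leq4c_2(X)-K_X^2-6.
\]
\end{lemma}

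\begin{proof}
Put $\mathcal E\coloneqq\Omega_X^1(\log C)$. The residue sequence $0\to\Omega_X^1\to\mathcal E\to\Oo_C\to0$ and the equality $(K_X+C)\cdot C=-2$ give
\[
c_1(\mathcal E)=K_X+C,\qquad c_1(\mathcal E)^2=K_X^2+K_X\cdot C-2,\qquad c_2(\mathcal E)=c_2(X)-2.
\]
If the upper bound fails, then Theorem~\ref{thm:bogomolov}(1) gives $\Oo_X(L)\subset\mathcal E$ with $2L-K_X-C$ big. As $K_X$ is nef and $C$ is effective, $L$ is big. This contradicts Theorem~\ref{thm:bogomolov}(2).
\end{proof}

We obtain the special case of \cite[Corollary~1]{LM95} that is needed here.

\begin{proposition}\label{prop:general-type}
If $\kappa(X)=2$, then $X$ has finitely many smooth rational curves, and hence finitely many configurations.
\end{proposition}

\begin{proof}
For smooth rational curves $C$, both $K_X\cdot C$ and $C^2=-2-K_X\cdot C<0$ are bounded by Lemma~\ref{lem:degree}. Since $K_X^2>0$, the space $K_X^\perp$ is negative definite. So the classes $[C]\in N$ form a bounded subset of $N_\Rr=\Rr K_X\oplus K_X^\perp$, and are finite in number. By Lemma~\ref{lem:difference}, $[C]$ determines $C$.
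\end{proof}

\subsection{Properly elliptic surfaces}

\begin{proposition}\label{prop:elliptic}
If $\kappa(X)=1$, then $\Aut(X)$ has finitely many orbits on configurations.
\end{proposition}

\begin{proof}
Let $X\to B$ be the elliptic fibration, with general fiber $F$. The canonical bundle formula gives $K_X\equiv aF$ with $a>0$. By Lemma~\ref{lem:degree}, the degree $\Gamma\cdot F$ of a configuration $\Gamma$ is bounded. It therefore suffices to treat configurations of one fixed degree $d\geq0$.

Let $V\subset N$ be the subgroup generated by the vertical curves, and write $\overline D$ for the class of a divisor $D$ in $N/V$. Let $M_e\subset N/V$ be the set of classes of degree $e$ on $F$.

\medskip
\noindent\textit{Step 1: the map $\Gamma\mapsto\overline\Gamma\in M_d$ has finite fibers.}

Let $\Theta_1,\dots,\Theta_s$ be the components of the reducible fibers. Every other vertical curve is numerically proportional to $F$, and so has square zero. Thus the vertical part of $\Gamma$ is a subsum of $\sum\Theta_j$. The horizontal part $\Gamma^h$ satisfies $0\leq\Gamma^h\cdot\Theta_j\leq d$. Hence the vector $(\Gamma\cdot\Theta_j)_j$ takes finitely many values.

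If $\Gamma$ and $\Gamma'$ have the same vector and $\overline\Gamma=\overline{\Gamma'}$, then the class of $\Gamma-\Gamma'$ lies in $V$ and is orthogonal to $V$. Its square is zero, so $\Gamma=\Gamma'$ by Lemma~\ref{lem:difference}.

\medskip
\noindent\textit{Step 2: translations move $\overline\Gamma$ into a fixed finite set.}

If $d=0$, then $\Gamma$ is vertical and $\overline\Gamma=0$. Assume that $d>0$. Let $X_\eta$ be the generic fiber, and let $D$ be a divisor on $X$ with $D\cdot F=0$. Translation by $D|_{X_\eta}\in\Pic^0(X_\eta)$ is the automorphism $t_D$ of $X_\eta$ given on geometric points by $t_D(x)\sim x+D|_{X_\eta}$. It extends to an automorphism of $X$, since birational self-maps of a smooth projective surface with nef canonical divisor are biregular. Summing over the $d$ geometric points of $\Gamma|_{X_\eta}$ gives
\[
t_D(\Gamma)|_{X_\eta}\sim(\Gamma+dD)|_{X_\eta}.
\]
This holds over $\Cc(B)$, as $\Pic(X_\eta)$ injects into the Picard group of the geometric generic fiber. So $t_D(\Gamma)-\Gamma-dD$ is linearly equivalent to a vertical divisor, and
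\[
\overline{t_D(\Gamma)}=\overline\Gamma+d\,\overline D.
\]
Here $\overline D$ is an arbitrary element of the finitely generated group $M_0$, and $M_d$ is a finite union of cosets of $dM_0$. Thus a translation moves $\overline\Gamma$ into a fixed finite set of coset representatives. By Step~1, only finitely many configurations have their class in this set.
\end{proof}

\section{Finiteness of log canonical models}\label{sec:models}

\subsection{One-dimensional models}

For abelian surfaces, we use an elementary special case of the theorem of \cite{LOZ96}.

\begin{lemma}\label{lem:abelian}
The elliptic subgroups of an abelian surface $A$ form finitely many isomorphism classes.
\end{lemma}

\begin{proof}
We may assume that there are three distinct ones, $E$, $E'$ and $E''$. Both $E$ and $E'$ are isogenous to $A/E''$, so there is an isogeny $\phi\colon E\times E\to A$. Each elliptic subgroup of $A$ is the quotient of an elliptic subgroup of $E\times E$ by a group of order at most $\deg\phi$. Hence it suffices to treat $A=E\times E$.

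An elliptic subgroup of $E\times E$ is isogenous to $E$, so it is the image of a map $(\alpha,\beta)\colon E\to E\times E$. It is therefore isomorphic to $E/E[I]$, where $E[I]$ is the common kernel of the nonzero ideal $I\subset\End(E)$ generated by $\alpha$ and $\beta$. Any nonzero $\gamma\in\End(E)$ induces an isomorphism $E/E[\gamma I]\simeq E/E[I]$, so this curve depends only on the ideal class of $I$. The ring $\End(E)$ is $\Zz$ or an imaginary quadratic order. Its nonzero ideals, invertible or not, form finitely many classes \cite[Theorem~26.4]{Rei75}.
\end{proof}

\begin{proposition}\label{prop:curves}
If $K_X$ is nef, then $\CC^1(X)$ is finite.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ be a one-dimensional log canonical model with general fiber $F$. By Lemma~\ref{lem:models}(1), $K_X\cdot F=0$. If $K_X\not\equiv0$, then $F$ is proportional to $K_X$ by the Hodge index theorem. So $f$ contracts exactly the curves orthogonal to $K_X$, and $Y$ is unique.

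Suppose that $K_X\equiv0$. If $X$ is a K3 or Enriques surface, then it has no nonzero holomorphic $1$-forms, and $Y\simeq\Pp^1$. If $X$ is bielliptic, then $\rho=2$ and Lemma~\ref{lem:rank-two} applies. If $X$ is abelian, then the genus one curve $F$ is a translate of an elliptic subgroup $E$, and $Y\simeq X/E$. By duality, $Y\simeq\Pic^0(Y)$ is an elliptic subgroup of $\Pic^0(X)$, and Lemma~\ref{lem:abelian} applies.
\end{proof}

\subsection{Minimal surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_X$ is not nef, then the minimal surface $X$ is $\Pp^2$ or a $\Pp^1$-bundle over a curve. In this case $\rho\leq2$, and Lemma~\ref{lem:rank-two} applies.

Assume that $K_X$ is nef. By Lemma~\ref{lem:models}(2), a two-dimensional log canonical model is the contraction of a configuration. Its target depends, up to isomorphism, only on the $\Aut(X)$-orbit of that configuration. Hence $\CC^2(X)$ is finite by Theorem~\ref{thm:configurations}. The set $\CC^1(X)$ is finite by Proposition~\ref{prop:curves}, and $\CC^0(X)$ has at most one element.
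\end{proof}

\begin{remark}
Section~\ref{subsec:CY} and Lemma~\ref{lem:abelian} serve only to make the proof of Theorem~\ref{thm:main} independent of the cone conjecture. If one quotes its two-dimensional case, as \cite{LL26} does, both can be omitted. Indeed, by \cite[Theorem~2.1]{Kaw97}, a smooth projective surface with $K_X\equiv0$ has finitely many contractions up to automorphisms.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[AV15]{AV15}
E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), no.~23, 13009--13045.

\bibitem[AV17]{AV17}
E.~Amerik and M.~Verbitsky, \emph{Morrison-Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{50} (2017), 973--993.

\bibitem[BBC+12]{BBC12}
Th.~Bauer, C.~Bocci, S.~Cooper, et al., \emph{Recent developments and open problems in linear series}, Contributions to algebraic geometry, EMS Ser. Congr. Rep., 2012, 93--140. Numbering as in arXiv:1101.4363.

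\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bog79]{Bog79}
F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. \textbf{13} (1979), 499--555.

\bibitem[Cas78]{Cas78}
J.~W.~S.~Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[Deb01]{Deb01}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[Fuj12]{Fuj12}
O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[GLSW24]{GLSW24}
C.~Gachet, H.-Y.~Lin, I.~Stenger, and L.~Wang, \emph{The effective cone conjecture}, preprint, 2024.

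\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[Kne02]{Kne02}
M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[LL26]{LL26}
X.~Li and Z.~Li, \emph{Log canonical models of a fixed variety with varying boundaries}, arXiv:2609.03305, 2026.

\bibitem[LM95]{LM95}
S.~S.-Y.~Lu and Y.~Miyaoka, \emph{Bounding curves in algebraic surfaces by genus and Chern numbers}, Math. Res. Lett. \textbf{2} (1995), 663--676.

\bibitem[LOZ96]{LOZ96}
H.~W.~Lenstra, Jr., F.~Oort, and Yu.~G.~Zarhin, \emph{Abelian subvarieties}, J. Algebra \textbf{180} (1996), 513--516.

\bibitem[Miy08]{Miy08}
Y.~Miyaoka, \emph{The orbibundle Miyaoka-Yau-Sakai inequality and an effective Bogomolov-McQuillan theorem}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 403--417.

\bibitem[Nam85]{Nam85}
Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. \textbf{270} (1985), 201--222.

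\bibitem[Rei75]{Rei75}
I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[SC11]{SC11}
V.~V.~Shokurov and S.~R.~Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011), 489--534.

\bibitem[Ste85]{Ste85}
H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985), 507--513.

\bibitem[Tot10]{Tot10}
B.~Totaro, \emph{The cone conjecture for Calabi-Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

\end{thebibliography}

\end{document}
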